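\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Twisted conjugacy and acylindrical hyperbolicity]
{Twisted conjugacy in finitely generated acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Reidemeister number $R(\phi)$ of an automorphism $\phi$ of a group $G$ counts the orbits of the action $z\cdot x=zx\phi(z^{-1})$, and $G$ has the $R_\infty$-property if this number is always infinite. Non-elementary hyperbolic groups have this property, as do many other finitely generated acylindrically hyperbolic groups. We show that it fails for this class in general. There is a finitely generated torsion-free acylindrically hyperbolic group, with property (T), which has an automorphism $\phi$ such that $R(\phi^n)=1$ for all $n\ne0$. More generally, $R(\phi^n)$ can be made equal to the number of fixed points of $\nu^n$ for all $n\ge1$, where $\nu$ is any permutation of a countable set that fixes a point.
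\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be an automorphism of a group $G$. Elements $x,y\in G$ are \emph{$\phi$-twisted conjugate} if $y=zx\phi(z^{-1})$ for some $z\in G$. The number of classes is the \emph{Reidemeister number} $R(\phi)$, and $G$ has the \emph{$R_\infty$-property} if no automorphism has finite Reidemeister number. At the opposite extreme, $R(\phi)=1$ exactly when the Lang map $z\mapsto z^{-1}\phi(z)$ is onto. This happens for the Frobenius map of a connected algebraic group over $\bar{\mathbb F}_p$ \cite{lang}.

These notions come from Nielsen fixed point theory, and the search for groups with the $R_\infty$-property goes back to Fel'shtyn and Hill \cite{fh}. One source of examples is rigidity of automorphisms. It underlies the results of Mubeena and Sankaran \cite{mus} on lattices in semisimple Lie groups, and those of Mitra and Sankaran \cite{ms} on $\SL_n$ and $\GL_n$, $n\ge3$, over subrings of $\bar{\mathbb F}_p(t)$.

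A second source, which needs no description of the automorphisms, is negative curvature. Non-elementary hyperbolic groups have the $R_\infty$-property, by Levitt and Lustig \cite{ll} and Fel'shtyn \cite{f}. Fournier-Facio, Iveson, Martino, Sgobbi and Wong \cite{fimsw}, drawing on \cite{gh,fw}, extended this to all finitely generated groups with infinitely many ends, and to large classes of relatively hyperbolic groups and graph products. Soroko and Vaskou \cite{sv} treated generalized Higman groups. The common setting for these results is the class of \emph{acylindrically hyperbolic} groups, those having a non-elementary acylindrical action on a hyperbolic space \cite{osin-ah}. One is thus led to ask:
\begin{quote}
\emph{Does every finitely generated acylindrically hyperbolic group have the $R_\infty$-property?}
\end{quote}
Finite generation has to be assumed, since the free group of countably infinite rank does not have the property \cite{dg}. We show that the answer is no.

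\begin{theorem}\label{main}
There exist a finitely generated torsion-free acylindrically hyperbolic group $G$ with Kazhdan's property {\rm (T)} and an automorphism $\phi$ of $G$ such that $z\mapsto z^{-1}\phi^n(z)$ is a bijection of $G$ for every $n\neq0$. In particular $R(\phi^n)=1$ for all $n\ne0$.
\end{theorem}

In fact the Reidemeister numbers of all the iterates can be prescribed.

\begin{theorem}\label{general}
Let $\phi$ be an automorphism of an infinite finitely generated group $G$ such that $G\rtimes_\phi\Z$ is torsion-free and hyperbolic. Let $\nu$ be a permutation of a countable set with at least one fixed point. Then $G$ has a $\phi$-invariant normal subgroup $N$ such that $G/N$ is torsion-free and acylindrically hyperbolic, and the induced automorphism $\bar\phi$ satisfies
\[R(\bar\phi^{\,n})=\#\,\mathrm{Fix}(\nu^n)\quad\text{and}\quad \mathrm{Fix}(\bar\phi^{\,n})=\{1\}\qquad\text{for all } n\ge1 .\]
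\end{theorem}

The hypothesis holds, for example, for every atoroidal automorphism of a non-abelian free group of finite rank \cite{brinkmann}.

Twisted conjugacy in $G$ is conjugacy in a coset of $G$ in $E=G\rtimes\gen t$. We pass to successive hyperbolic quotients of $E$, each time making one more element conjugate to a power of $t$. This scheme is familiar from Osin's groups with two conjugacy classes \cite{osin-sc}. The difficulty is that acylindrical hyperbolicity is normally lost in such a limit. In our case the limit of the groups $E$ does lose it, and the structure that we preserve on $G$ cannot be $\phi$-invariant.

We record this structure in one real function on the boundary $\partial E$, which plays the role of the projection to the axis of an element $g\in G$. We require an inequality of the type introduced by Behrstock \cite{behrstock}, but only between $G$-translates of the function. If the constant in this inequality stays bounded, the limit of the groups $G$ is acylindrically hyperbolic, by the construction of Bestvina, Bromberg and Fujiwara \cite{bbf}. The main new step is Proposition \ref{slide}. It changes the function by a large amount near a chosen boundary point, at an arbitrarily small cost in the constant. Using it, we make all translates of the function constant on the limit set of a free subgroup which contains $t$ and a conjugate of the next element to be treated. The required relation is then imposed by a Dehn filling \cite{osin-df,gm} of that subgroup, again at an arbitrarily small cost.

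Minasyan and Osin \cite{mo} have constructed acylindrically hyperbolic groups with other unexpected properties, using small cancellation theory. Our groups with $R(\bar\phi)<\infty$ are not finitely presented, and we do not settle the question for finitely presented groups.

\section{Preliminary results on twisted conjugacy and hyperbolic groups}

Let $E=G\rtimes\gen t$, where $tzt^{-1}=\phi(z)$ for $z\in G$. Let $\lambda:E\to\Z$ be the homomorphism with kernel $G$ and $\lambda(t)=1$.

\begin{lemma}\label{count}
Let $(t_j)$ be a family of elements of $E$ with $d_j=\lambda(t_j)>0$. Suppose that each element of $E\setminus G$ lies in $e\gen{t_j}e^{-1}$ for exactly one pair $(j,e\gen{t_j})$. Then $R(\phi^n)=\sum_{j:\,d_j\mid n}d_j$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Since $z(xt^n)z^{-1}=zx\phi^n(z^{-1})t^n$, the number $R(\phi^n)$ counts the $G$-conjugacy classes in $Gt^n$. The map $e\gen{t_j}\mapsto et_j^{n/d_j}e^{-1}$ is a $G$-equivariant bijection from $\bigsqcup_{d_j\mid n}E/\gen{t_j}$ to $Gt^n$, and $G$ has $d_j$ orbits on $E/\gen{t_j}$.
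\end{proof}

For the rest of this section $E$ is any non-elementary torsion-free hyperbolic group. We give $E$ a word metric and $\partial E$ a visual metric $d$. The attracting and repelling fixed points of $x\ne1$ are $x^+$ and $x^-$, and $\partial A\subset\partial E$ is the limit set of a quasiconvex subgroup $A$. We call $x\neq1$ \emph{indivisible} if it is not a proper power. A \emph{malnormal family} is a finite list $(A_1,\dots,A_m)$ of non-trivial proper \emph{quasiconvex} subgroups such that $A_i\cap eA_je^{-1}\ne1$ only when $i=j$ and $e\in A_i$.

We use the stability of quasigeodesics, their local-to-global principle and approximation by trees without comment. We also use the following standard facts; see \cite{bh,gdh,gmrs,manning}.

\begin{itemize}
\item[(H1)] A sequence of distinct elements $e_n\in E$ has a subsequence with $e_n\to\alpha$ and $e_n^{-1}\to\beta$, where $\alpha,\beta\in\partial E$. Then $e_n\zeta\to\alpha$ locally uniformly on $\partial E\setminus\{\beta\}$.
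\item[(H2)] Consider the left cosets of the members of a malnormal family. For each $r$, the $r$-neighbourhoods of two distinct cosets intersect in a set of uniformly bounded diameter. The limit sets of the cosets are pairwise disjoint, and only finitely many have diameter greater than a given positive number.
\item[(H3)] Every $x\ne1$ is a power of an indivisible element. If $x$ is indivisible, then $\gen x$ is the stabilizer of $x^+$, and it acts freely, properly and cocompactly on $\partial E\setminus\{x^\pm\}$. The family $(\gen{x_1},\dots,\gen{x_m})$ is malnormal if and only if the $x_i$ are indivisible and no $x_i$ is conjugate to $x_j^{\pm1}$ with $j\ne i$.
\item[(H4)] Every non-elementary subgroup of $E$ contains free subgroups of any finite rank which are malnormal and quasiconvex in $E$. (Rank two is due to Kapovich \cite{kapovich}. A free group of rank two has malnormal subgroups of every finite rank; see for instance \cite{dgo}.)
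\end{itemize}

\begin{lemma}\label{shrink}
Let $x_1,\dots,x_m\in E\setminus\{1\}$. Every non-elementary subgroup of $E$ contains a free group of rank $5$, malnormal and quasiconvex in $E$, which meets all conjugates of the $\gen{x_i}$ trivially.
\end{lemma}

\begin{proof}
Take a subgroup of rank $5(m+1)$ as in (H4) and split it as a free product of $m+1$ groups of rank $5$. These form a malnormal family, so the conjugates of a given $\gen{x_i}$ meet at most one of them non-trivially.
\end{proof}

The next lemma is a ping-pong statement in the spirit of \cite{gitik}. We include a proof, since we need malnormality and the uniformity in part (i).

\medskip
\noindent{\bf Notation.} Let $(P,\gen x,A_1,\dots,A_m)$ be a malnormal family, where $P$ is free with basis $a,b,c_1,\dots,c_r$ and $r\ge1$. Put
\[Q=\gen{c_1,\dots,c_r},\quad p_n=ab\,ab^2\cdots ab^n,\quad Q_n=p_nQp_n^{-1},\quad P_n=\gen{Q_n,x}.\]
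Consider the graph consisting of an arc labelled $p_n$, a loop labelled $x$ at its initial vertex, and loops labelled $c_1,\dots,c_r$ at its terminal vertex. Let $\mathcal T_n$ be its universal cover. We include $x,a,b,c_1,\dots,c_r$ among the generators of $E$, so that the labels define a map from $\mathcal T_n$ to the Cayley graph of $E$, sending a lift of the initial vertex to $1$. The lines of $\mathcal T_n$ which cover the loop $x$ are the \emph{$x$-lines}. A \emph{syllable} of a reduced path is a maximal non-trivial subpath without $x$-edges. It is mapped into a coset of $P$. A syllable lying between two $x$-edges starts at a point of $P_n$ and reads $p_nqp_n^{-1}$ with $1\ne q\in Q$, so its length exceeds $2n$.

\begin{lemma}\label{combination}
For all large $n$ the following hold.

{\rm (i)} The reduced paths of $\mathcal T_n$ map to quasigeodesics with constants independent of $n$.

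{\rm (ii)} $P_n=Q_n*\gen x$, and $(P_n,A_1,\dots,A_m)$ is a malnormal family.
\end{lemma}

\begin{proof}
(i) A reduced path of length at most $n$ either has no $x$-edge, or reads $ux^iv$ with $i\ne0$ and $u,v$ reduced words in the basis of $P$. In the second case it consists of three uniform quasigeodesics lying in three distinct cosets of $P$ and $\gen x$. By (H2) it is a uniform quasigeodesic. Now apply the local-to-global principle.

(ii) By (i), $P_n=Q_n*\gen x$ and $P_n$ is quasiconvex. The axis in $\mathcal T_n$ of a non-trivial element of $P_n$ is of one of three kinds: an $x$-line, a line in a coset $up_nQ$ with $u\in P_n$, or a line on which finite syllables alternate with powers of $x$. In each case it has a segment of length $2n$ in a coset of $P$ or $\gen x$. By (i) and (H2), for large $n$ the element is not conjugate into any $A_j$.

Suppose that $P_n\cap eP_ne^{-1}\ne1$. We obtain axes $\ell$ in $\mathcal T_n$ and $\ell'$ in $e\mathcal T_n$ with the same endpoints, and we orient them alike. Below, ``bounded'' means bounded independently of $n$ and $e$. A syllable of $\ell$, lying in a coset $C$ of $P$, is at bounded Hausdorff distance from a subpath of $\ell'$. By (H2), this subpath has bounded intersection with every $x$-line and every syllable outside $C$. Syllables of $\ell'$ are long, and consecutive ones lie in distinct cosets. Hence, apart from bounded pieces at its ends, the subpath lies in a single syllable contained in $C$. By symmetry, the syllables of $\ell$ and $\ell'$ are matched so that corresponding ones lie in the same coset of $P$ and are at bounded Hausdorff distance. In particular $\ell$ and $\ell'$ are of the same kind.

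For the first two kinds, malnormality of $\gen x$ and of $Q$ gives $u\gen x=eu'\gen x$ or $up_nQ=eu'p_nQ$ with $u,u'\in P_n$. So $e\in P_n$. For the third kind, take matched syllables starting at $u$ and $eu'$, with $u,u'\in P_n$. Then $v=u^{-1}eu'$ is an element of $P$ of bounded length. Both syllables begin with $p_n$, so $vp_n$ is at bounded distance from $p_n$. If this happened with the same $v\ne1$ for infinitely many $n$, then $v$ would fix $\lim p_n\in\partial P$. This is impossible, as $ab\,ab^2ab^3\cdots$ is not eventually periodic. So $v=1$ for large $n$, and $e\in P_n$.
\end{proof}

\section{Height functions}

By a \emph{triple} $(E,\lambda,g)$ we mean a torsion-free hyperbolic group $E$, an epimorphism $\lambda:E\to\Z$ with finitely generated kernel $G$, and an element $g\in G$ which is indivisible in $E$. A triple comes with a finite symmetric generating set $S\ni1$ of $G$. A \emph{quotient} of a triple is a triple whose group is a quotient of $E$ and whose $\lambda,g,S$ are induced from those of $E$. We keep the same letters for images in quotients. Put
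\[H=\gen g,\qquad \Omega=\partial E\setminus\{g^\pm\},\qquad \partial^\circ E=\partial E\setminus E\{g^\pm\}.\]
Note that $eg^\pm\in\Omega$ for $e\notin H$. The group $E$ is not cyclic, so $E$ and its infinite normal subgroup $G$ are non-elementary. As $G$ is finitely generated and of infinite index, $E$ is one-ended. Therefore $\partial E$ is connected and locally connected \cite{bm,swarup}, and hence path connected.

\subsection{The norm of a height function}
A \emph{height function} is a continuous map $\pi:\Omega\to\R$ with $\pi(g\zeta)=\pi(\zeta)+1$. It extends continuously to $\partial E$ by $\pi(g^\pm)=\pm\infty$.

Two functions $f,f':\partial E\to[-\infty,\infty]$ are \emph{$\theta$-consistent} if there are \emph{centres} $\kappa,\kappa'\in\R$ such that every $\zeta\in\partial E$ satisfies
\begin{equation}\label{cross}
|f(\zeta)-\kappa|\le\theta\quad\text{or}\quad|f'(\zeta)-\kappa'|\le\theta .
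\end{equation}
The \emph{norm} $\|\pi\|$ is the infimum of the numbers $\theta>0$ such that:
\begin{itemize}
\item[(N1)] $\pi$ and $\pi\circ\gamma^{-1}$ are $\theta$-consistent for all $\gamma\in G\setminus H$;
\item[(N2)] $|\pi(\gamma g^+)-\pi(\gamma sg^+)|\le\theta$ whenever $s\in S^2$ and $\gamma,\gamma s\in G\setminus H$.
\end{itemize}
It is essential that $\gamma$ ranges over $G$ and not over $E$. The condition in (N1) depends only on the double coset $H\gamma H$. If $\pi'$ is a height function with $|\pi'-\pi|\le\eps$, then $\|\pi'\|\le\|\pi\|+2\eps$.

\begin{lemma}\label{limits}
{\rm (i)} If the elements $e_n\in E$ are distinct and each is shortest in its coset $He_n$, then their accumulation points in $\partial E$ lie in $\Omega$.

{\rm (ii)} Let $s,e_n\in E$ and suppose that $e_ng^+\to\alpha$ and $e_nsg^+\to\alpha'\ne\alpha$. Along a subsequence, either $e_n$ is constant, or one of $e_nH$, $e_nsH$ is a constant coset $eH$ and $\{\alpha,\alpha'\}=\{eg^\pm\}$.
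\end{lemma}

\begin{proof}
(i) A geodesic from $1$ to $e_n$ realizes the distance from $e_n$ to $H$. So a limit of these geodesics is a ray leaving every neighbourhood of $H$.

(ii) Here $s\notin H$. A geodesic from $g^+$ to $sg^+$ lies in a bounded neighbourhood of $H\cup sH$, and its translates by the $e_n$ meet a fixed ball. So along a subsequence $e_nH$ or $e_nsH$ is constant. Replacing $(e_n,s)$ by $(e_ns,s^{-1})$ if necessary, we have $e_n=eg^{m_n}$ and $\alpha=eg^+$. If $m_n$ is unbounded, then $\alpha'\in\{eg^\pm\}$.
\end{proof}

\begin{lemma}\label{finite}
Every height function has finite norm.
\end{lemma}

\begin{proof}
For a single $\gamma\notin H$, (N1) holds for large $\theta$ because $\{g^\pm\}$ and $\{\gamma g^\pm\}$ are disjoint. Let $\gamma_n$ be shortest elements of distinct double cosets. By (H1) and Lemma \ref{limits}(i), along a subsequence $\gamma_n\to\alpha$ and $\gamma_n^{-1}\to\beta$ with $\alpha,\beta\in\Omega$. For any neighbourhoods $A$ of $\alpha$ and $B$ of $\beta$ we then have
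\begin{equation}\label{cover}
A\cup\gamma_nB=\partial E\quad\text{for large }n .
\end{equation}
So $\pi$ and $\pi\circ\gamma_n^{-1}$ are eventually $1$-consistent, with centres $\pi(\alpha),\pi(\beta)$. Thus (N1) holds for some $\theta$.

If (N2) failed for every $\theta$, then after multiplying by elements of $H$ we would find $s$ and $\gamma_n$, with $\gamma_n,\gamma_ns\notin H$, such that $\gamma_ng^+$ converges in $\Omega$ and $\gamma_nsg^+$ tends to $g^+$ or $g^-$. This contradicts Lemma \ref{limits}(ii).
\end{proof}

\subsection{A criterion for acylindrical hyperbolicity}
We recall the following case of \cite[Theorems A and B]{bbf}. Let $\mathbf Y$ be a collection of lines, each isometric to $\R$. For distinct $Y,Z\in\mathbf Y$ let a point $p_Y(Z)\in Y$ be given, and put $d_Y(Z,W)=|p_Y(Z)-p_Y(W)|$. Suppose that for some $\Theta$:
\begin{itemize}
\item[(P1)] for distinct $Y,Z,W$, at most one of $d_Y(Z,W)$, $d_Z(Y,W)$, $d_W(Y,Z)$ exceeds $\Theta$;
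\item[(P2)] for all $Z,W$, only finitely many $Y$ have $d_Y(Z,W)>\Theta$.
\end{itemize}
Then the lines embed isometrically in a quasi-tree $\mathcal C$ so that their nearest point projections to one another are uniformly bounded. A group which acts isometrically on the disjoint union of the lines, preserving the points $p_Y(Z)$, acts on $\mathcal C$.

\begin{proposition}\label{criterion}
Let $(E_k,\lambda,g)$, $k\ge0$, be triples, each a quotient of the preceding one. Suppose that they have height functions $\pi_k$ with $\|\pi_k\|<\theta$, where $\theta$ is independent of $k$. Then the direct limit $G_\infty$ of the kernels $G_k$ is acylindrically hyperbolic.
\end{proposition}

\begin{proof}
The group $G_\infty$ is torsion-free and $g\ne1$ in it. It is not abelian, since otherwise the elements of $S$ would commute in some $G_k$. So it is not virtually cyclic, and we may fix $s_0\in S$ which lies outside $H$ in $G_\infty$. Using a non-principal ultrafilter $\omega$, put
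\[p(\gamma)=\lim\nolimits_\omega\bigl(\pi_k(\gamma g^+)-\pi_k(s_0g^+)\bigr),\qquad\gamma\in G_\infty\setminus H .\]
Then $p(g\gamma)=p(\gamma)+1$ and $p(\gamma g)=p(\gamma)$. By (N2), $p$ is finite on $S\setminus H$, and so on $H(S\setminus H)$. Following a path from $1$ to $\gamma$ after its last vertex in $H$, and using (N2) again, we see that $p(\gamma)$ is always finite.

Let $\mathbf Y$ be the set of components of $(G_\infty\times\R)/\!\sim$, where $(yg,r)\sim(y,r+1)$. We identify it with $G_\infty/H$. For $Y=yH\ne Z=zH$ let $p_Y(Z)$ be the class of $(y,p(y^{-1}z))$. This is well defined and equivariant.

Let $Y=yH\ne Y'=y'H$. The functions $\pi_k\circ y^{-1}$ and $\pi_k\circ y'^{-1}$ are $\theta$-consistent. The second is infinite at $y'g^+$, so the value of the first at that point is within $\theta$ of its centre, and symmetrically. Hence for all $Z\ne Y,Y'$,
\begin{equation}\label{behr}
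d_Y(Z,Y')\le2\theta\quad\text{or}\quad d_{Y'}(Z,Y)\le2\theta .
\end{equation}
This gives (P1) with $\Theta=9\theta$. For (P2), let $Z=Z_0,\dots,Z_m=W$ be the cosets of the vertices of a path from $Z$ to $W$ in the Cayley graph of $G_\infty$. Suppose that $Y$ is none of the $Z_j$ and that $d_Y(Z,W)>9\theta$. By (N2), $d_Y(Z_j,Z_{j+1})\le\theta$ for all $j$. So there is $j=j(Y)$ such that $Z,Z_j,W$ have pairwise $d_Y$-distances greater than $4\theta$. If $Y\ne Y'$, then two of any three cosets other than $Y,Y'$ satisfy the same alternative in \eqref{behr}. Hence $j(Y)\ne j(Y')$, and (P2) follows.

The element $g$ acts on $\mathcal C$, translating the line $H\in\mathbf Y$ by $1$. Fix a point $o$ on this line and $D>0$. If $m$ is large and $\gamma$ moves both $o$ and $g^mo$ by at most $D$, the bound on projections forces $\gamma H=H$. Then $\gamma=g^i$ with $|i|\le D$. Thus $g$ is a loxodromic WPD element. A group which is not virtually cyclic and has such an element is acylindrically hyperbolic \cite[Theorem 1.2]{osin-ah}.
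\end{proof}

\subsection{Changing a height function near a point}
Write $\osc(f;J)$ for the diameter of $f(J)$. The \emph{width} of a set $L\subset\partial^\circ E$ is
\[w_\pi(L)=\sup_{e\in E}\osc(\pi;eL).\]
A family of subsets of $\partial E$ is \emph{thin at $\xi$} if the diameters tend to $0$ along every sequence of members which contain points converging to $\xi$.

\begin{proposition}\label{slide}
Let $\pi$ be a height function and let $\eps>0$. Let $K,L\subset\partial^\circ E$, let $\xi,\eta$ be distinct points of $K$, and let $\Sigma$ be the stabilizer of $\xi$ in $E$. Suppose that:
\begin{itemize}
\item[(a)] $\Sigma\cap G=1$, and $\Sigma$ fixes $K$ pointwise;
\item[(b)] the family $\{eK: e\in E\setminus\Sigma\}\cup\{eL:e\in E\}$ is thin at $\xi$;
\item[(c)] the elements $k\in E$ with $\osc(\pi;kK)>\eps$ lie in finitely many double cosets $Hk\Sigma$.
\end{itemize}
Then there are a height function $\pi'$ and a neighbourhood $V$ of $\xi$ such that
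\[\|\pi'\|\le\|\pi\|+3\eps,\qquad w_{\pi'}\bigl(\{\eta\}\cup(K\cap V)\bigr)\le2\eps,\qquad w_{\pi'}(L)\le w_\pi(L)+\eps .\]
\end{proposition}

\begin{proof}
Put $\theta=\|\pi\|+\eps$. We construct height functions $\pi_n$ and show that $\pi'=\pi_n$ works for large $n$.

\smallskip
\emph{Step 1: slowly varying cut-off functions.} Define $h:\partial E\to[-\infty,\infty]$ by $h(\zeta)=\log\bigl(d(\zeta,\eta)/d(\zeta,\xi)\bigr)$. Up to a constant factor and a bounded error, $h(\zeta)$ is the position of the nearest point projection of $\zeta$ on a geodesic from $\eta$ to $\xi$. It has the following two properties.
\begin{itemize}
\item[(h1)] If $e\eta$ and $e\xi$ are at distance at least $c>0$ from a set $J$, then $\osc(h\circ e^{-1};J)$ is bounded in terms of $c$ alone.
\item[(h2)] There is $C$ such that for all $e\in E$ and $\zeta\in\partial E$, either $h(\zeta)$ is within $C$ of the closed interval between $h(e\eta)$ and $h(e\xi)$, or $h(e^{-1}\zeta)$ is within $C$ of the closed interval between $h(e^{-1}\eta)$ and $h(e^{-1}\xi)$.
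\end{itemize}
The first holds because $E$ preserves cross-ratios up to a bounded factor. The second follows by approximation from the corresponding fact for lines $\ell,\ell'$ in a tree: if a point projects to $\ell$ outside the projection of $\ell'$, then it projects to $\ell'$ inside the projection of $\ell$.

Let $\mathcal J$ consist of the sets in (b) and all the pairs $\{eg^+,esg^+\}$ with $e\in E$, $s\in S^2$. By (b) and Lemma \ref{limits}(ii), $\mathcal J$ is thin at $\xi$. So for each $n$ we can choose successively numbers $n=r_0<r_1<\dots<r_n$, with $r_{j+1}\ge r_j+1$, such that no member of $\mathcal J$ meets both $\{h\le r_j\}$ and $\{h\ge r_{j+1}\}$. Let $F_n$ take the value $j/n$ at $r_j$, be linear between these points, and be constant on $[-\infty,r_0]$ and on $[r_n,\infty]$. It is monotone and $1/n$-Lipschitz. Put $f_n=F_n\circ h$. The function $f_n$ is continuous, equals $1$ near $\xi$ and vanishes at $\eta$. Its support shrinks to $\xi$ as $n\to\infty$, and
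\begin{equation}\label{slow}
\osc(f_n;J)\le2/n\qquad(J\in\mathcal J).
\end{equation}
By (h2) and \eqref{slow}, for all $e\notin\Sigma$ and all $\zeta$,
\begin{equation}\label{twolines}
|f_n(\zeta)-f_n(e\eta)|\le\tfrac{C+2}n\quad\text{or}\quad|f_n(e^{-1}\zeta)-f_n(e^{-1}\eta)|\le\tfrac{C+2}n .
\end{equation}

\smallskip
\emph{Step 2: the new functions.} Let $I\subset\Z$ be a set of representatives for $\Z/\lambda(\Sigma)$ and put $M=\lambda^{-1}(I)$. By (a), $M$ is a transversal for $E/\Sigma$. Also $GM=M$. By (c), the set $T=\{k\in M:\osc(\pi;kK)>\eps\}$ is a finite union of cosets $Hk$.

Choose a path $\sigma:[0,1]\to\partial E$ from $\xi$ to $\eta$. For $k\in M$ put
\[m_k(u)=\med\bigl(\pi(k\xi),\pi(k\eta),\pi(k\sigma(u))\bigr),\qquad\Delta_k(u)=m_k(u)-\pi(k\xi),\]
where $\med$ denotes the middle one of three numbers. The function $\Delta_k$ is real-valued and continuous. We have $\Delta_k(0)=0$, $\Delta_k(1)=\pi(k\eta)-\pi(k\xi)$ and $\Delta_{gk}=\Delta_k$. If $k\notin T$ then $|\Delta_k|\le\eps$. Define
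\[\pi_n=\pi+\psi_n,\qquad\psi_n=\sum_{k\in T}\Delta_k\circ f_n\circ k^{-1}.\]
The points $k\xi$, $k\in T$, are distinct and form finitely many $H$-orbits in $\Omega$. So for large $n$ the supports of the summands are disjoint and locally finite in $\Omega$. Then $\psi_n$ is continuous on $\Omega$, $H$-invariant and bounded independently of $n$, and $\pi_n$ is a height function. Moreover:
\begin{itemize}
\item[($*$)] each $\zeta\in\Omega$ has a neighbourhood on which, for all large $n$, we have $\psi_n=\Delta_k\circ f_n\circ k^{-1}$ if $\zeta=k\xi$ with $k\in T$, and $\psi_n=0$ if $\zeta\notin T\xi$.
\end{itemize}

\smallskip
\emph{Step 3: widths and} (N2). There are only finitely many functions $\Delta_k$ with $k\in T$. Take $n$ so large that each of them varies by at most $\eps/2$ on intervals of length $2/n$. When we compare the values of $\psi_n$ at two points, at most two summands contribute. So \eqref{slow} shows that $\psi_n$ has oscillation at most $\eps$ on every set $eL$ and every pair $\{eg^+,esg^+\}$. This gives the bound for the width of $L$, and (N2) with constant $\theta+\eps$.

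In the same way, for $k\in M$ the summands indexed by $T\setminus\{k\}$ together have oscillation at most $\eps$ on $kK$. If $k\notin T$, it follows that $\osc(\pi_n;kK)\le2\eps$. Choose $V$ so that $f_n=1$ on $V$ and $|\pi(k\zeta)-\pi(k\xi)|\le\eps/2$ for all $\zeta\in V$ and $k\in T$. For such $k$ and all $\zeta\in\{\eta\}\cup V$, the number $\pi(k\zeta)+\Delta_k(f_n(\zeta))$ is within $\eps/2$ of $\pi(k\eta)$. As $E=M\Sigma$ and $\Sigma$ fixes $K$ pointwise, the width of $\{\eta\}\cup(K\cap V)$ is at most $2\eps$.

\smallskip
\emph{Step 4:} (N1). Suppose that for infinitely many $n$ there is $\gamma_n\in G\setminus H$ such that $\pi_n$ and $\pi_n\circ\gamma_n^{-1}$ are not $(\theta+2\eps)$-consistent. We take $\gamma_n$ shortest in its double coset, and pass to subsequences freely.

\smallskip
\emph{Case 1: $\gamma_n=\gamma$ is constant.} Let $\kappa,\kappa'$ be centres for $\pi$ and $\pi\circ\gamma^{-1}$, so that this pair of functions takes its values in
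\[W=\{(y,y'):|y-\kappa|\le\theta\ \text{ or }\ |y'-\kappa'|\le\theta\}.\]
There are points $\zeta_n\to\zeta$ with $|\pi_n(\zeta_n)-\kappa|>\theta+2\eps$ and $|\pi_n(\gamma^{-1}\zeta_n)-\kappa'|>\theta+2\eps$. If $\zeta\notin E\xi$, then ($*$) and the boundedness of $\psi_n$ show that $(\pi_n(\zeta_n),\pi_n(\gamma^{-1}\zeta_n))$ tends to $(\pi(\zeta),\pi(\gamma^{-1}\zeta))\in W$. This is a contradiction.

So $\zeta=k\xi$ with $k\in M$, and we may assume that $f_n(k^{-1}\zeta_n)\to u$. Whether or not $k\in T$, the limit of $\pi_n(\zeta_n)$ is within $\eps$ of $m_k(u)$. Since $\gamma\in G$, we also have $\gamma^{-1}k\in M$. So the limit of $\pi_n(\gamma^{-1}\zeta_n)$ is within $\eps$ of $m_{\gamma^{-1}k}(u)$, with the same $u$. Now $(m_k(u),m_{\gamma^{-1}k}(u))$ is the coordinatewise median of three points of $W$, namely the images of $k\xi$, $k\eta$ and $k\sigma(u)$. Two of these satisfy the same one of the two inequalities defining $W$, and then so does the median. This is again a contradiction.

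\smallskip
\emph{Case 2: the double cosets $H\gamma_nH$ are distinct.} As in Lemma \ref{finite}, $\gamma_n\to\alpha$ and $\gamma_n^{-1}\to\beta$ with $\alpha,\beta\in\Omega$, and \eqref{cover} holds. We show that $\pi_n$ and $\pi_n\circ\gamma_n^{-1}$ are $2\eps$-consistent for large $n$. If neither $\alpha$ nor $\beta$ is in $T\xi$, this follows from \eqref{cover} and ($*$). Since we may replace $\gamma_n$ by $\gamma_n^{-1}$, assume that $\alpha=k\xi$ with $k\in T$.

As $k\eta\ne\alpha$, we have $\gamma_n^{-1}k\eta\to\beta$. We may assume that $\gamma_n^{-1}k\xi\to\beta'$. For large $n$ we have $\gamma_n^{-1}k\in M\setminus T$. Hence $\beta'\in\Omega$ and $|\pi(\beta')-\pi(\beta)|\le\eps$. Furthermore,
\begin{equation}\label{same}
\text{if $\beta$ or $\beta'$ lies in $T\xi$, then $\beta=\beta'$.}
\end{equation}
Indeed, if one of them is $k'\xi$ with $k'\in T$, then (b) applies to the sets $k'^{-1}\gamma_n^{-1}kK$.

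\emph{Subcase} (i): $\beta\notin T\xi$. Then $\beta'\notin T\xi$ by \eqref{same}. Choose an open set $B$ containing $\beta$ and $\beta'$ on which $|\pi_n-\pi(\beta)|\le2\eps$ for all large $n$. By (h1), applied with $e=\gamma_n^{-1}k$ and $J=\partial E\setminus B$,
\begin{equation}\label{outside}
\osc(f_n\circ k^{-1};\,\partial E\setminus\gamma_nB)\to0 .
\end{equation}
The sets $\partial E\setminus\gamma_nB$ shrink to $\alpha$. So by ($*$) the oscillation of $\pi_n$ on them tends to $0$. On $\gamma_nB$ the function $\pi_n\circ\gamma_n^{-1}$ is within $2\eps$ of $\pi(\beta)$. This proves consistency.

\emph{Subcase} (ii): $\beta=k'\xi$ with $k'\in T$. Then $\beta'=\beta$, and by symmetry both $\gamma_nk'\eta$ and $\gamma_nk'\xi$ tend to $\alpha$. Choose open neighbourhoods $A$ of $\alpha$ and $B$ of $\beta$ as in ($*$), on each of which $\pi$ has oscillation at most $\eps$, and such that $k\eta\notin A$ and $k'\eta\notin B$. Put
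\[\mu_n=f_n\circ k^{-1},\qquad\mu_n'=f_n\circ(\gamma_nk')^{-1},\qquad u_n=\mu_n(\gamma_nk'\eta),\qquad u_n'=\mu_n'(k\eta).\]
We claim that, with errors tending to $0$ uniformly in $\zeta$, every $\zeta\in\partial E$ satisfies
\[\bigl(\zeta\in A\text{ and }\mu_n(\zeta)=u_n+o(1)\bigr)\quad\text{or}\quad\bigl(\zeta\in\gamma_nB\text{ and }\mu_n'(\zeta)=u_n'+o(1)\bigr).\]
The set $\partial E\setminus\gamma_nB$ lies in $A$, contains $\gamma_nk'\eta$ and satisfies \eqref{outside}, again by (h1). So the first alternative holds on it. Symmetrically, the second holds on $\partial E\setminus A$. For $\zeta\in A\cap\gamma_nB$, apply \eqref{twolines} to the point $k^{-1}\zeta$ and to $e=k^{-1}\gamma_nk'\notin\Sigma$. This proves the claim. By ($*$), the functions $\pi_n$ and $\pi_n\circ\gamma_n^{-1}$ are then $2\eps$-consistent for large $n$, with centres $\pi(\alpha)+\Delta_k(u_n)$ and $\pi(\beta)+\Delta_{k'}(u_n')$.

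Thus $\|\pi_n\|\le\theta+2\eps$ for all large $n$.
\end{proof}

\section{Flat subgroups and their Dehn fillings}

Let $(E,\lambda,g)$ be a triple. A height function $\pi$ is \emph{flat} on a subgroup $P$ if $(P,H)$ is a malnormal family and $w_\pi(\partial P)=0$.

If $(P,H)$ is a malnormal family, then $E$ is hyperbolic relative to $P$ \cite[Theorem 7.11]{bowditch}. Let $X$ be the cusped space of \cite{gm}, obtained from a Cayley graph of $E$ by attaching a combinatorial horoball to each coset of $P$. It is a locally finite hyperbolic graph, and the elements of $E$ which are not conjugate into $P$ act loxodromically on it. There is an equivariant quotient map $q:\partial E\to\partial X$ which collapses each set $e\partial P$ to a point and makes no other identifications \cite{tran,manning}. So the height functions which are flat on $P$ correspond to the continuous functions on $\Omega'=\partial X\setminus\{g^\pm\}$ with $\pi(g\zeta)=\pi(\zeta)+1$. Their norms can be computed on $\partial X$. The group $H$ acts freely, properly and cocompactly on $\Omega'$.

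\begin{lemma}\label{smooth}
Let $(P,H)$ be a malnormal family.

{\rm (i)} Some height function is flat on $P$.

{\rm (ii)} Let $\chi:\Omega\to\R$ be any function with $\chi(g\zeta)=\chi(\zeta)+1$. Suppose that each point of $\Omega'$ has a neighbourhood $U$ with $\osc(\chi;q^{-1}U)\le\eps$. Then some height function which is flat on $P$ is within $\eps$ of $\chi$.

{\rm (iii)} If $\eps>0$ and $w_\pi(\partial P)\le\eps$, then some height function $\pi'$ with $\|\pi'\|\le\|\pi\|+4\eps$ is flat on $P$.
\end{lemma}

\begin{proof}
Choose finitely many small open sets $U_j\subset\Omega'$ whose $H$-translates cover $\Omega'$, and a subordinate locally finite partition of unity of the form $(\rho_j\circ g^{-m})_{j,m}$. For any numbers $y_j$, the function $\sum_{j,m}(y_j+m)\,\rho_j\circ g^{-m}$ defines a flat height function. This proves (i). For (ii), take the $U_j$ as in the hypothesis and $y_j\in\chi(q^{-1}U_j)$. For (iii), note that $q$ is a closed map with compact fibres, so (ii) applies to $\chi=\pi$ with $2\eps$ in place of $\eps$.
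\end{proof}

\subsection{Putting an element into a flat subgroup}
We use the notation of Lemma \ref{combination}.

\begin{proposition}\label{absorb}
Let $(P,\gen x,A_1,\dots,A_m)$ be a malnormal family with $A_1=H$, where $P$ is free of rank at least $3$ and $\lambda(x)\ne0$. Let $\pi$ be flat on $P$, with $\|\pi\|<\theta$. Then for all large $n$ some height function of norm less than $\theta$ is flat on $P_n$.
\end{proposition}

\begin{proof}
Choose $\eps>0$ with $\|\pi\|+207\eps<\theta$.

\smallskip
\emph{Step 1: the two ends of $x$.} We apply Proposition \ref{slide} with $\xi=x^+$, $\eta=x^-$, $K=\{x^\pm\}$ and $L=\partial P$. Here $\Sigma=\gen x$, and (a) holds because $\lambda(x)\ne0$. Condition (b) follows from (H2). For (c), let $k_n$ lie in distinct double cosets $Hk_n\Sigma$ and be shortest in $Hk_n$. Along a subsequence $k_n\to\alpha\in\Omega$. By (H1) one of the sequences $k_nx^\pm$ tends to $\alpha$, and by (H2) so does the other. Hence $\osc(\pi;k_nK)\to0$, and (c) holds. We obtain a height function $\pi_1$ with
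\[\|\pi_1\|\le\|\pi\|+3\eps,\qquad w_{\pi_1}(\{x^\pm\})\le2\eps,\qquad w_{\pi_1}(\partial P)\le\eps .\]

\smallskip
\emph{Step 2: joining $x^+$ to $\partial Q_n$.} We apply Proposition \ref{slide} to $\pi_1$, with $4\eps$ in place of $\eps$ and with
\[\xi=\lim p_n,\qquad\eta=x^+,\qquad K=\{x^+,\xi\}\cup\bigcup_{n\ge1}p_n\partial Q,\qquad L=\emptyset .\]
The stabilizer of $\xi$ lies in $P$ by (H2), so it is trivial and (a) holds.

For (b), let $\mathcal K$ be the subtree of the Cayley tree of $P$ formed by the ray from $1$ to $\xi$ and the trees spanned by the cosets $p_nQ$. Any two points of $K$ are joined by a line in the union of $\mathcal K$ and the ray $1,x,x^2,\dots$, and these lines are uniform quasigeodesics by (H2). Suppose that (b) fails. Then there are $e_n\ne1$ and such lines $\ell_n$ for which the endpoints of $e_n\ell_n$ converge to $\xi$ and to some other point. So $e_n\ell_n$ stays uniformly close to a segment of the ray to $\xi$ which has a fixed initial point and length tending to infinity. By (H2), the part of $e_n\ell_n$ in $e_n\gen x$ accounts for only a bounded piece at one end, and $e_n\in P$ for large $n$. Since the Cayley graph of $P$ is a tree, there is a fixed $j$ such that $e_n\mathcal K$ contains the path labelled $ab^ja$ starting at $p_{j-1}$, for all large $n$. But this is the only path in $\mathcal K$ with that label. Hence $e_n=1$, a contradiction.

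For (c), let the $k_n$ be shortest elements of distinct cosets $Hk_n$, with $k_n\to\alpha\in\Omega$ and $k_n^{-1}\to\beta$. Each of the sets $\{x^\pm\}$ and $\partial P$ contains a point other than $\beta$, and the images of these two points under $k_n$ tend to $\alpha$. As $K\subset\{x^+\}\cup\partial P$, we get $\osc(\pi_1;k_nK)\le3\eps+o(1)$. So (c) holds.

The sets $\partial Q_n=p_n\partial Q$ shrink to $\xi$. We therefore obtain a height function $\pi_2$ such that
\[\|\pi_2\|\le\|\pi\|+15\eps,\qquad w_{\pi_2}(\{x^+\}\cup\partial Q_n)\le\tau:=8\eps\quad\text{for all large }n .\]

\smallskip
\emph{Step 3: the width of $\partial P_n$.} We show that $w_{\pi_2}(\partial P_n)\le6\tau$ for large $n$. The formula $D(\zeta,\zeta')=w_{\pi_2}(\{\zeta,\zeta'\})$ defines an $E$-invariant pseudometric, possibly with infinite values. For $y\in Q_n$ and $\zeta\in\partial Q_n$,
\[D(x^+,yx^+)\le D(x^+,y\zeta)+D(y\zeta,yx^+)\le2\tau .\]
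So if two $x$-lines of $\mathcal T_n$ are joined by a single syllable, their forward endpoints are at $D$-distance at most $2\tau$.

There is $\rho$ such that, whenever a quasigeodesic line with the constants of Lemma \ref{combination}(i) avoids the $\rho$-neighbourhood of $H$, the values of $\pi_2$ at its endpoints differ by at most $\tau$. Indeed, after translating by $H$, one endpoint lies in a fixed compact subset of $\Omega$, and the other is close to it because the line is far from $1$.

For $e\in E$ let $B_e$ be the set of points of $\mathcal T_n$ that map into the $\rho$-neighbourhood of $e^{-1}H$. The path between two such points stays uniformly close to $e^{-1}H$. A reduced path of length $l\le n$ has a segment of length at least $l/3$ in a coset of $P$ or $\gen x$. So by (H2), for large $n$ the diameter of $B_e$ is bounded independently of $e$ and $n$. Take $n$ larger than this bound.

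Let $v,v'$ be the forward endpoints of two distinct $x$-lines. Let $v=v_0,\dots,v_l=v'$ be the forward endpoints of the $x$-lines met by the segment joining these two, in order. Let $\ell_j$ be the line of $\mathcal T_n$ from $v_{j-1}$ to $v_j$. If $|j-j'|\ge2$, then $\ell_j$ and $\ell_{j'}$ are separated by a whole syllable. So $B_e$ meets at most two of the lines $\ell_j$, and these are consecutive. Each of them contributes at most $2\tau$ to $|\pi_2(ev)-\pi_2(ev')|$. The remaining indices form at most two intervals. For such an interval $i<j\le i'$, the line from $v_i$ to $v_{i'}$ lies in the union of the $\ell_j$ and so avoids $B_e$. Hence the interval contributes at most $\tau$. Thus $|\pi_2(ev)-\pi_2(ev')|\le6\tau$. The forward endpoints of the $x$-lines form the orbit $P_nx^+$, which is dense in $\partial P_n$. This proves the bound.

Finally, Lemmas \ref{combination}(ii) and \ref{smooth}(iii) give a height function which is flat on $P_n$ and has norm at most $\|\pi_2\|+24\tau\le\|\pi\|+207\eps$.
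\end{proof}

\subsection{Dehn filling}
Let $P$ be a proper malnormal quasiconvex subgroup of $E$. A sequence of normal subgroups $N_i$ of $P$ is \emph{cofinal} if each non-trivial element of $P$ lies in only finitely many of them. Put $E_i=E/\langle\!\langle N_i\rangle\!\rangle$. We use the Dehn filling theorem of Osin \cite{osin-df} and Groves and Manning \cite{gm} in the form given in \cite[Theorem 2.1 and Proposition 2.3]{agm}.

\begin{theorem}\label{df}
Let $(N_i)$ be cofinal. For all large $i$, the group $P/N_i$ embeds in $E_i$, the group $E_i$ is hyperbolic relative to it, and the cusped space $X_i$ is $\delta$-hyperbolic with $\delta$ independent of $i$. Any finite subset of $E$ maps injectively to $E_i$ for large $i$.
\end{theorem}

Here $X_i$ is formed with the image of the generating set used for $X$. Apart from loops and multiple edges it is the quotient of $X$ by $\langle\!\langle N_i\rangle\!\rangle$. As $X$ is locally finite, the map $X\to X_i$ identifies the balls of any given radius about $1$ isometrically once $i$ is large.

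\begin{proposition}\label{fill}
Let $(P,\gen{y_0},\dots,\gen{y_m})$ be a malnormal family with $y_0=g$. Let $\pi$ be flat on $P$, with $\|\pi\|<\theta$. Let $(N_i)$ be cofinal, with $N_i\subset G$ and $P/N_i$ a non-trivial free group. Then for all large $i$:

{\rm (i)} $(E_i,\lambda,g)$ is a triple, and $(P/N_i,\gen{y_0},\dots,\gen{y_m})$ is a malnormal family in $E_i$;

{\rm (ii)} it has a height function of norm less than $\theta$ which is flat on $P/N_i$.
\end{proposition}

\begin{proof}
In this proof ``bounded'' means bounded independently of $i$, Gromov products are based at $1$, and we pass to subsequences freely. By the local-to-global principle, the maps $n\mapsto y_j^n$ are uniform quasigeodesics in $X_i$ for large $i$.

For a vertex or boundary point $u$ of $X_i$, choose a geodesic from $1$ to $u$ and lift it to a path in $X$ starting at $1$. The lift is a geodesic; call its endpoint $\tilde u$. For points $u_i$ of $X_i\cup\partial X_i$, write $u_i\rightsquigarrow\zeta$ if $\tilde u_i\to\zeta\in\partial X$. Since $\delta$ is uniform and larger and larger balls agree, two geodesics starting near $1$ stay close for a time tending to infinity if and only if their lifts do. This gives the following.
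\begin{itemize}
\item[(D1)] Let $u_i\rightsquigarrow\zeta$ and $u_i'\rightsquigarrow\zeta'$. Then $(u_i|u_i')\to\infty$ if $\zeta=\zeta'$, and $(u_i|u_i')$ is bounded otherwise.
\item[(D2)] If $u_i\rightsquigarrow\zeta$ and $e\in E$, then $eu_i\rightsquigarrow e\zeta$.
\item[(D3)] The points $y_j^\pm\in\partial X_i$ converge in this sense to $y_j^\pm\in\partial X$.
\end{itemize}

(i) A finite subgroup of $E_i$ has an orbit of bounded diameter in $X_i$. If this orbit is deep in a horoball, the subgroup is conjugate into $P/N_i$ and so is trivial. Otherwise a conjugate of the subgroup lies in a bounded ball about $1$. For large $i$ it then lifts to a finite subgroup of $E$, and again it is trivial. So $E_i$ is torsion-free. As $E_i$ is hyperbolic relative to a free group of finite rank, it is hyperbolic, and $P/N_i$ is quasiconvex and malnormal in it \cite{osin-rh}.

Each $y_j$ is loxodromic on $X_i$, so $\gen{y_j}$ meets the conjugates of $P/N_i$ trivially. Suppose that $e_i\gen{y_j}e_i^{-1}\cap\gen{y_l}\ne1$ in $E_i$ for infinitely many $i$. Then $e_i\gen{y_j}$ and $\gen{y_l}$ are at bounded Hausdorff distance. After multiplying $e_i$ on the left by a power of $y_l$, we may assume that it is the image of a fixed $e\in E$. By (D2) and (D3), $e\{y_j^\pm\}=\{y_l^\pm\}$ in $\partial X$, and hence in $\partial E$. So $j=l$ and $e\in\gen{y_l}$. This proves (i).

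(ii) Regard $\pi$ as a function on $\partial X$, and put $\Omega_i'=\partial X_i\setminus\{g^\pm\}$. In each $H$-orbit in $\Omega_i'$ choose a representative $\zeta$ whose nearest point projection to $H$ is at bounded distance from $1$. Then $(\zeta|g^\pm)$ is bounded. By (D1) and (D3), for large $i$ the corresponding points $\tilde\zeta$ lie in a fixed compact subset of $\Omega'$. Define $\chi_i(g^n\zeta)=\pi(\tilde\zeta)+n$ for each representative $\zeta$, and $\chi_i(g^\pm)=\pm\infty$. We claim that for $\zeta_i\in\partial X_i$,
\begin{equation}\label{converge}
\zeta_i\rightsquigarrow\zeta\quad\text{implies}\quad\chi_i(\zeta_i)\to\pi(\zeta)\text{ in }[-\infty,\infty].
\end{equation}
For $\zeta_i=g^\pm$ this is (D3). Otherwise write $\zeta_i=g^{n_i}\zeta_i'$ with $\zeta_i'$ a representative. If $n_i$ is constant, use (D2). If $n_i\to\pm\infty$, then $\chi_i(\zeta_i)\to\pm\infty$, and $\zeta=g^\pm$ because $(\zeta_i|g^\pm)\to\infty$. This proves the claim.

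Given $\eps>0$, for large $i$ every point of $\Omega_i'$ has a neighbourhood on which $\chi_i$ has oscillation at most $\eps$. If not, then by $H$-equivariance this fails at representatives $\zeta_i\rightsquigarrow\zeta\in\Omega'$. There are then two sequences of points whose Gromov products with $\zeta_i$ tend to infinity and whose values under $\chi_i$ differ by more than $\eps$. This contradicts (D1) and \eqref{converge}. So Lemma \ref{smooth}(ii) gives height functions $\pi_i$, flat on $P/N_i$, with $\sup|\pi_i-\chi_i|\to0$ on $\Omega'_i$. They too satisfy \eqref{converge}.

Fix $\theta_0,\theta_1$ with $\|\pi\|<\theta_0<\theta_1<\theta$. We show that $\|\pi_i\|\le\theta_1$ for large $i$.

Suppose that (N1) with constant $\theta_1$ fails for $\pi_i$ at $\gamma_i$, for infinitely many $i$. Take $\gamma_i$ nearest to $1$ in $X_i$ within its double coset. If the $\gamma_i$ are at bounded distance from $1$, we may assume that they are the images of a fixed $\gamma\in G\setminus H$. Take centres which show that $\pi$ and $\pi\circ\gamma^{-1}$ are $\theta_0$-consistent, and points $\zeta_i\rightsquigarrow\zeta$ at which \eqref{cross} fails for $\pi_i,\pi_i\circ\gamma^{-1}$ with these centres and $\theta_1$. By (D2) and \eqref{converge} we get a contradiction at $\zeta$.

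Otherwise $\gamma_i\rightsquigarrow\alpha$ and $\gamma_i^{-1}\rightsquigarrow\beta$. By minimality the Gromov products of $\gamma_i$ and $\gamma_i^{-1}$ with $g^\pm$ are bounded, so $\alpha,\beta\in\Omega'$. Choose $\zeta_i$ at which \eqref{cross} fails with centres $\pi(\alpha),\pi(\beta)$. Up to a bounded error,
\[(\zeta_i|\gamma_i)+(\gamma_i^{-1}\zeta_i|\gamma_i^{-1})=d_{X_i}(1,\gamma_i)\to\infty .\]
So along a subsequence $\zeta_i\rightsquigarrow\alpha$ or $\gamma_i^{-1}\zeta_i\rightsquigarrow\beta$. This contradicts \eqref{converge}.

Finally, suppose that (N2) with constant $\theta_1$ fails at $\gamma_i$ and a fixed $s$. After translating by $H$, we have $\gamma_ig^+\rightsquigarrow\alpha\in\Omega'$ and $\gamma_isg^+\rightsquigarrow\alpha'$. By \eqref{converge}, $\alpha'\ne\alpha$. We argue as in Lemma \ref{limits}(ii). A geodesic from $\gamma_ig^+$ to $\gamma_isg^+$ passes at bounded distance from $1$ and lies in a bounded neighbourhood of $\gamma_iH\cup\gamma_isH$. Exchanging the roles of $\gamma_i$ and $\gamma_is$ if necessary, we may assume that $\gamma_i=\gamma g^{n_i}$ for a fixed $\gamma\in G\setminus H$. Then $\alpha=\gamma g^+$. By (D1)--(D3), $\alpha'=\gamma g^nsg^+$ if $n_i=n$ is constant, and $\alpha'=\gamma g^\pm$ if $n_i\to\pm\infty$. In either case $\alpha,\alpha'\in\Omega'$, and $(\alpha,\alpha')$ is a limit of pairs $(\gamma g^ng^+,\gamma g^nsg^+)$ to which (N2) for $\pi$ applies. So $|\pi(\alpha)-\pi(\alpha')|\le\theta_0$, which contradicts \eqref{converge}.
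\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{general}}

Call a triple \emph{$\theta$-admissible} if it has a height function of norm less than $\theta$ which is flat on some non-abelian free subgroup.

\begin{proposition}\label{step}
Let $(E,\lambda,g)$ be $\theta$-admissible. Let $(\gen{t_1},\dots,\gen{t_m},H)$ be a malnormal family, where $t=t_1$ satisfies $\lambda(t)=1$.

{\rm (i)} For each $d\ge1$ there are infinitely many conjugacy classes of indivisible elements $y\in E$ with $\lambda(y)=d$.

{\rm (ii)} For each $z\in E\setminus G$ there is a $\theta$-admissible quotient in which $z$ is conjugate to a power of some $t_j$ and $(\gen{t_1},\dots,\gen{t_m},H)$ is still a malnormal family.
\end{proposition}

\begin{proof}
(i) By Lemmas \ref{shrink} and \ref{combination}, $E$ has a malnormal free subgroup with a basis containing $t$ and another element $c$. The elements $t^jct^{d-j}c^{-1}$, $j>d$, are indivisible and pairwise non-conjugate in this subgroup. By malnormality the same holds in $E$.

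(ii) Write $z$ as a power of an indivisible element $x$, and put $d=\lambda(x)\ne0$. If $x$ is conjugate to some $t_j^{\pm1}$, there is nothing to do. Otherwise, by Lemma \ref{shrink}, the given flat subgroup contains a free group $P$ of rank $5$ such that $(P,\gen x,\gen{t_1},\dots,\gen{t_m},H)$ is a malnormal family. The given height function is flat on $P$.

Apply Lemma \ref{combination} and Proposition \ref{absorb} to $P$ and $x$. They replace these two members of the family by a free group of rank $4$ which has $x$ as a basis element. Apply them again, to this group and $t$, with $x$ among the basis elements $c_j$. We obtain a free group $P'$ with basis $c,x',t$, where $x'$ is conjugate to $x$. The family $(P',\gen{t_2},\dots,\gen{t_m},H)$ is malnormal, and some height function of norm less than $\theta$ is flat on $P'$.

For $u\in F=\gen{c,t}$ let $r_u:P'\to F$ be the retraction with $r_u(x')=ut^du^{-1}$. It preserves $\lambda$, so its kernel lies in $G$. Given finitely many non-trivial elements of $P'=F*\gen{x'}$, write them in normal form. Choose $v\in F$ which commutes neither with $t$ nor with any of the non-trivial factors from $F$ that occur. By Baumslag's lemma \cite{baumslag}, a product $a_0v^{n_1}a_1\cdots v^{n_k}a_k$ in a free group, with $k\ge1$, is non-trivial when all the $|n_j|$ are large, provided that $a_1,\dots,a_{k-1}$ do not commute with $v$. So $r_{v^n}$ kills none of the given elements when $n$ is large. Hence there is a cofinal sequence of kernels $N_i=\ker r_{u_i}$.

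By Proposition \ref{fill}, for large $i$ the quotient $E_i$ is $\theta$-admissible, and $(F,\gen{t_2},\dots,\gen{t_m},H)$ is a malnormal family in it. As $\gen t$ is a free factor of $F$, the family $(\gen{t_1},\dots,\gen{t_m},H)$ is malnormal too. In $E_i$ the element $x$ is conjugate to $t^d$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Let $E_0=G\rtimes_\phi\gen t$, with $\lambda(t)=1$ and $\ker\lambda=G$. By (H4), $G$ contains a free group with basis $g,a,b$ which is malnormal and quasiconvex in $E_0$. Then $(E_0,\lambda,g)$ is a triple and $(\gen{a,b},H)$ is a malnormal family. By Lemmas \ref{smooth}(i) and \ref{finite}, the triple is $\theta$-admissible for some $\theta$, which we now fix.

Let $d_1=1,d_2,\dots$ be the finite or infinite list of the lengths of the finite orbits of $\nu$, with one entry for each orbit. Enumerate $E_0\setminus G$ as $z_1,z_2,\dots$. Put $t_1=t$. By (H3), the family $(\gen{t_1},H)$ is malnormal.

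We construct successive $\theta$-admissible quotients $E_k$, $k\ge1$, in each of which $H$ and the groups $\gen{t_j}$ chosen so far form a malnormal family. Suppose that $E_{k-1}$ has been constructed. If the list has an entry $d_{k+1}$, use Proposition \ref{step}(i) and (H3) to choose $t_{k+1}\in E_{k-1}$ with $\lambda(t_{k+1})=d_{k+1}$ so that the enlarged family is malnormal. Then apply Proposition \ref{step}(ii) to the image of $z_k$, and let $E_k$ be the resulting quotient.

The direct limit is a torsion-free group $E_\infty=G_\infty\rtimes\gen t$. Here $G_\infty=G/N$ for a $\phi$-invariant normal subgroup $N$, and $t$ acts by $\bar\phi$. By Proposition \ref{criterion}, $G_\infty$ is acylindrically hyperbolic.

Every element of $E_\infty\setminus G_\infty$ is conjugate to a power of some $t_j$. An equation $et_j^ne^{-1}=t_l^{n'}$ in $E_\infty$, with $n\ne0$, already holds in some $E_k$. So it forces $j=l$ and $e\in\gen{t_j}$. Thus Lemma \ref{count} applies, and
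\[R(\bar\phi^{\,n})=\sum_{j:\,d_j\mid n}d_j=\#\,\mathrm{Fix}(\nu^n).\]
The case $j=l=1$ also shows that the centralizer of $t^n$ is $\gen t$. Hence $\bar\phi^{\,n}$ fixes only the identity. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}
Ollivier and Wise \cite{ow} proved that every finitely presented group is the quotient of a torsion-free hyperbolic group by a non-trivial normal subgroup with property (T). Applying this to $\Z$ gives a torsion-free hyperbolic group $G_0\rtimes\Z$ in which $G_0$ is infinite and has property (T). In particular $G_0$ is finitely generated.

Apply Theorem \ref{general} with $\nu$ the identity of a one-point set. We obtain a torsion-free acylindrically hyperbolic quotient $G$ of $G_0$, which inherits property (T), and an automorphism $\phi$ of $G$. For $n\ge1$ the Lang map of $\phi^n$ is surjective because $R(\phi^n)=1$, and it is injective because $\phi^n$ fixes only the identity. Negative powers follow from the identity $z^{-1}\phi^{-n}(z)=(y^{-1}\phi^n(y))^{-1}$, where $y=\phi^{-n}(z)$. \hfill$\Box$

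\begin{remark}
(i) Suppose that $\nu$ has $a_d<\infty$ orbits of length $d$, for each $d$. The Reidemeister zeta function of $\bar\phi$ is then
\[\exp\sum_{n\ge1}\frac{R(\bar\phi^{\,n})}nz^n=\prod_{d\ge1}(1-z^d)^{-a_d}.\]
The integers $a_1\ge1$ and $a_2,a_3,\ldots\ge0$ are arbitrary. A finitely generated group has only countably many automorphisms. So there are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated acylindrically hyperbolic groups having an automorphism with Reidemeister number $1$.

(ii) Let $G,\phi$ be as in Theorem \ref{main}. A $\phi$-invariant homogeneous quasimorphism on $G$ is bounded by its defect on the elements $z^{-1}\phi(z)$, and hence vanishes. An infinite normal subgroup of an acylindrically hyperbolic group carries a non-zero homogeneous quasimorphism invariant under the ambient group \cite{fw}. So neither $G\rtimes_\phi\Z$ nor $\Aut(G)$ is acylindrically hyperbolic; compare \cite[Question 1.1]{genevois}.

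(iii) If $G/N$ in our construction is finitely presented, then so is $E_\infty$, and $E_\infty=E_k$ for some $k$. Proposition \ref{step}(i) then gives $R(\bar\phi)=\infty$. A finitely presented example would therefore need a different method.
\end{remark}

\end{document}
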